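# $R(D^{(*)})$ from a light $W'$ and a right-handed neutrino

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $W'$ coupled to right-handed fermions and a sterile neutrino is widely regarded as excluded, by mono-tau and di-tau searches, as an explanation of $R(D^{(*)})$. We construct a renormalizable, anomaly-free model to which these exclusions do not apply. The group $SU(2)_V\times U(1)'$ is broken at $240$ GeV, the charged Standard Model (SM) fermions have small $SU(2)_V$ admixtures, and the new vectors are broad resonances near $400$ GeV that decay into jets. Our benchmark raises $R(D^{(*)})$ by $13.7\%$. Its partonic $b\bar c\to\tau\bar N_R$ cross section nevertheless stays below the SM $d\bar u\to\tau\bar\nu$ cross section at every energy. Light-quark Drell–Yan rates change by less than $6\%$ for taus and $1\%$ for electrons and muons. Comparing these analytic results with published LHC yields and LEP data, we find no conflict. No detector-level recast is performed.

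## 1 Introduction

The ratios
$$
R(D^{(*)})=\frac{\mathcal B(\bar B\to D^{(*)}\tau\bar\nu)}{\mathcal B(\bar B\to D^{(*)}l\bar\nu)},\qquad l=e,\mu, \tag{1}
$$
continue to lie above their SM values [1]. A fit of a common enhancement to the August 2026 HFLAV inputs gives $13.6\%$, with a $3.7\sigma$ tension. A preliminary BaBar result, which disagrees with the earlier BaBar measurement, lowers these figures to $6.4\%$ and $2.0\sigma$ [2].

Greljo, Robinson, Shakya and Zupan [3], and independently Asadi, Buckley and Shih [4], attributed the excess to $b\to c\tau\bar N_R$, with $N_R$ a light sterile neutrino. The mediator was the TeV-scale $W'$ of a '3221' gauge model, broadened by decays to vector-like fermions. Related models appear in Ref. [5].

Mono-tau searches were then found to exclude this explanation, at the size required in 2018, for $0.5<m_{W'}/\text{TeV}<3.5$ and $\Gamma/m\lesssim0.5$ [6, 7]. Ref. [8] argued for a surviving broad resonance near $0.9$ TeV, but the global analysis of Ref. [9] considers the mechanism excluded by di-tau searches for the accompanying $Z'$. In the contact limit, the mono-tau bound corresponds to an enhancement below $10\%$ with $36\ \text{fb}^{-1}$, and was projected to reach $4.4\%$ with Run 2 [7].

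Refs. [6, 7] noted that a much lighter $W'$ could hide under the SM background. Light mediators have been studied in a simplified $W'$ model [10] and for a charged Higgs [11]. We know of no viable gauge theory for the light $W'$. The difficulty is that lowering $m_{W'}$ at maximal fermion mixing lowers the gauge coupling, which increases the $Z'$ coupling to valence quarks and electrons.

Here we lower the symmetry breaking scale and the fermion mixings together, at fixed gauge coupling. The $B$ decay amplitude is unchanged, while an upper bound on the high-energy amplitude decreases with the mixings. The gauge group, the mixing mechanism and the use of extra fermions to enlarge the width are those of Refs. [3, 4]. What is new is this regime, the bounds that control it, and a matter sector that deals with the resulting dilepton, missing energy and cosmological signals.

Section 2 relates $R(D^{(*)})$ to mono-tau production for an arbitrary line shape. Section 3 defines the model and derives its amplitudes. Section 4 compares them with data, Section 5 treats the sterile neutrino, and Section 6 concludes. The appendices cover the decays of the extra fermions and the size of the couplings.

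## 2 The EFT analysis

### 2.1 Operator and form factor

Exchange of a $W'$ gives
$$
\mathcal L=-F\,f(s)\,(\bar c_R\gamma^\mu b_R)(\bar\tau_R\gamma_\mu N_R)+\text{h.c.},\qquad F=2\sqrt2G_FV_{cb}\,C=1.35\,C\ \text{TeV}^{-2}, \tag{2}
$$
where $s=(p_\tau+p_N)^2$, $f(0)=1$ and $V_{cb}=0.041$. In $B$ decays $f=1$ to high accuracy.

### 2.2 Fit to the $\bar B\to D^{(*)}\tau\bar\nu$ data

For negligible $N_R$ mass, the operator (2) is the parity image of the SM one and does not interfere with it. Hence [3]
$$
R(D)/R(D)_{\rm SM}=R(D^*)/R(D^*)_{\rm SM}=1+C^2. \tag{3}
$$
Ref. [3] showed that the measured distributions are only slightly distorted, so we use the common-rescaling fit of Ref. [2]. Its two central values correspond to $C=0.37$ and $C=0.25$. We target the larger one,
$$
C=0.37,\qquad F=0.50\ \text{TeV}^{-2}. \tag{4}
$$

### 2.3 Mono-tau distributions

To all orders in QCD, the amplitude for $pp\to\tau N_R+\text{hadrons}$ is the contact amplitude times $f(s)$. The transverse mass obeys $m_T\le\sqrt s$, up to detector resolution. If a selection requires $m_T>m_{\rm cut}$, and the contact operator with $C=1$ yields $N_1$ events, then
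$$
N\le C^2N_1\sup_{\sqrt s\ge m_{\rm cut}}|f(s)|^2. \tag{5}
$$
This bound needs no parton distributions or efficiencies beyond those contained in $N_1$.

We can also compare the signal with the SM background. The two partonic processes have the same angular distribution. For an amplitude $\mathcal A$ multiplying the two currents, both have $\hat\sigma=|\mathcal A|^2s/144\pi$. The SM has $\mathcal A=g_L^2/[2(s-m_W^2)]$, so for $s>m_W^2$
$$
\frac{\hat\sigma(b\bar c\to\tau\bar N_R)}{\hat\sigma(d\bar u\to\tau\bar\nu)}\le r(s)\equiv\left|\frac{2F\,s\,f(s)}{g_L^2}\right|^2. \tag{6}
$$
A $2$ TeV resonance with $\Gamma/m=0.3$ that satisfies (4) reaches $r\simeq10^3$. We will obtain $r<1$ for all $s$.

## 3 Explicit UV completion: The light '3221' model

### 3.1 Gauge symmetry and its breaking

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_V\times U(1)'$, with the fields of Table 1. The vev $\langle H_V\rangle=(0,v_V/\sqrt2)^T$ preserves $Y=T_V^3+Y'$, with $g_Y^{-2}=g_V^{-2}+g'^{-2}$. We neglect the quartic coupling between $H_V$ and the SM Higgs $H$, and use $g_L^2=0.426$ and $g_Y^2=0.128$.

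| Field | $SU(3)_c$ | $SU(2)_V$ | $U(1)'$ | Baryon number |
|---|---|---|---|---|
| $Q_{L,R}=(U,D)$ | **3** | **2** | $1/6$ | $1/3$ |
| $L^i_{L,R}=(N^i,E^i)$, $i=1,2,3$ | **1** | **2** | $-1/2$ | $0$ |
| $X^k_{L,R}=(X^0,X^-)$, $k=1,\dots,n$ | **1** | **2** | $-1/2$ | $-1$ |
| $\nu'_R$ | **1** | **1** | $0$ | $0$ |
| $H_V$ | **1** | **2** | $1/2$ | $0$ |

**Table 1.** New fields, all $SU(2)_L$ singlets. The SM-like fields are $SU(2)_V$ singlets with $Y'=Y$. Further $SU(2)_V$ singlets, which serve to give $N_R$ a mass and to let $N_R$ and $X$ decay, appear in Section 5 and Appendix A.

The new fermions are vector-like or neutral, so all gauge anomalies cancel. We impose baryon number and the three lepton numbers, none of which has an $SU(2)_V$ anomaly. These symmetries prevent the $X^k$ from mixing with leptons. They decay promptly to three antiquarks (Appendix A).

### 3.2 Yukawa interactions and fermion mixing

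With primes denoting SM-like fields, we add to the SM Yukawa terms
$$
\begin{aligned}
-\mathcal L={}&\bar Q_L\big(M_QQ_R+\lambda_bH_Vb'_R+\lambda_c\tilde H_Vc'_R\big)+\sum_i\bar L^i_L\big(M_iL^i_R+\lambda_iH_Ve'^i_R\big)\\
&+\lambda_N\bar L^3_L\tilde H_V\nu'_R+m_X\sum_k\bar X^k_LX^k_R+\text{h.c.}
\end{aligned} \tag{7}
$$
The alignment with $b_R$ and $c_R$ is the flavor assumption of Ref. [3].

Each left-handed doublet component $\Psi_L$ pairs with one combination of $\Psi_R$ and the corresponding singlet $\psi'_R$. Its mass is $M_\Psi=(M^2+\lambda^2v_V^2/2)^{1/2}$. The orthogonal combination remains light:
$$
\psi_R=\sqrt{1-s_\psi^2}\;\psi'_R-s_\psi\Psi_R,\qquad s_\psi=\frac{\lambda_\psi v_V}{\sqrt2M_\Psi}. \tag{8}
$$
Left-handed mixing is suppressed by $m_\psi/M_\Psi$ and is negligible.

The $W'$ therefore couples to $c_Rb_R$ with strength $g_Vc_q/\sqrt2$ and to $N_R\tau_R$ with strength $g_Vc_N/\sqrt2$, where
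$$
c_q=s_cs_b,\qquad c_N=s_Ns_\tau,\qquad F=2c_qc_N/v_V^2. \tag{9}
$$
The expectation value of $T_V^3$ is $T_\psi=s_\psi^2/2$ for $c_R$ and $N_R$, and $T_\psi=-s_\psi^2/2$ for $b_R$, $e_R$, $\mu_R$ and $\tau_R$. It vanishes for the other SM fields.

### 3.3 Gauge boson interactions

The resonances are broad, so we resum the $X$ loops in their propagators, as is done for the $\rho$ meson [12]. These loops form a gauge-invariant subset, which is the leading one at large $n$.

Absorb the gauge couplings into the fields $V^a$ and $B'$. A Dirac fermion of unit charge adds $h(s)/12\pi^2$ to an inverse squared gauge coupling, where
$$
h(s)=\frac83-\beta^2-\rho\ln\frac{1+\beta}{1-\beta}+i\pi\rho,\qquad \rho=\frac{\beta(3-\beta^2)}2,\qquad \beta^2=1-\frac{4m_X^2}s. \tag{10}
$$
Below threshold, with $u^2=-\beta^2$, this continues to $h=\frac83+u^2-u(3+u^2)\arctan(1/u)$. Since $h(0)=0$, the couplings are defined at zero momentum.

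Each doublet has $\text{Tr}\,T^aT^b=\delta^{ab}/2$, $\text{Tr}\,Y'^2=1/2$ and $\text{Tr}\,T^aY'=0$. The transverse inverse propagator is thus the quadratic form
$$
K=sk_BB'^2+sk_VV^aV^a-\frac{v_V^2}4\Big[(V^1)^2+(V^2)^2+(V^3-B')^2\Big], \tag{11}
$$
with $k_B=g'^{-2}+nh/24\pi^2$ and $k_V=g_V^{-2}+nh/24\pi^2$.

**Charged current.** Inverting the $V^{1,2}$ part gives $\mathcal A=\frac12c_qc_N/(sk_V-v_V^2/4)=-Ff$, with
$$
f=\frac1{1-zw},\qquad z=\frac{4s}{g_V^2v_V^2},\qquad w=1+\frac{ng_V^2}{24\pi^2}\,h. \tag{12}
$$
Above threshold, $|k_V-v_V^2/4s|\ge\text{Im}\,k_V=n\rho/24\pi$. Inserting this in (6) gives
$$
r(s)\le\left(\frac{24\pi\,c_qc_N}{n\,\rho(s)\,g_L^2}\right)^2=\left(\frac{12\pi\,F\,v_V^2}{n\,\rho(s)\,g_L^2}\right)^2. \tag{13}
$$

This inequality is the basis of the construction: at fixed $R(D^{(*)})$, the bound falls as $v_V^4$. It is independent of $g_V$ and of the real part of the self-energy. Any further open channel increases $\text{Im}\,k_V$ and strengthens it.

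**Neutral current.** Set $\Omega=V^3-B'$, so that a fermion couples to $YB'+T\Omega$. The matrix elements of (11) are
$$
K_{BB}=s(k_B+k_V),\qquad K_{B\Omega}=sk_V,\qquad K_{\Omega\Omega}=-\frac{v_V^2}{4f}.
$$
They satisfy $-K_{B\Omega}/K_{\Omega\Omega}=zwf=f-1$. Integrating out $\Omega$ has three effects:

- it generates the interaction $T_1T_2/K_{\Omega\Omega}$;
- it replaces $Y$ by $Y+T(f-1)$;
- it changes the $B'$ inverse propagator to $s(k_B+k_Vf)\equiv s(1+\delta)/g_Y^2$.

For $s\gg m_Z^2$, the full amplitude between two chiral fermion currents is therefore
$$
s\mathcal A_{12}=g_L^2T^3_{L1}T^3_{L2}+g_Y^2\,\frac{[Y_1+T_1(f-1)][Y_2+T_2(f-1)]}{1+\delta}-g_V^2\,zf\,T_1T_2, \tag{14}
$$
where
$$
\delta=\frac{g_Y^2}{g_V^2}\,\big[w(1+f)-2\big]. \tag{15}
$$

### 3.4 A benchmark

We take
$$
\begin{gathered}
v_V=240\ \text{GeV},\qquad g_V=3.5,\qquad n=3,\qquad m_X=130\ \text{GeV},\\
s_b^2=s_c^2=0.045,\qquad s_N=0.8,\qquad s_\tau=0.4,\qquad s_e=s_\mu=0.2.
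\end{gathered} \tag{16}
$$
Equation (9) gives $F=0.50\ \text{TeV}^{-2}$, or $C^2=0.137$. Smaller enhancements follow by reducing $c_q$; for example, $6.4\%$ requires $c_q=0.031$.

These mixings are realized by the following masses and couplings:

- $M_U=M_D=2$ TeV, with $\lambda_b=\lambda_c=2.5$;
- $M_3=360$ GeV, $\lambda_N=2.83$ and $\lambda_\tau=0.93$, so that $M_{N^3}=600$ GeV and $M_{E^3}=393$ GeV;
- $M_{E^{1,2}}=600$ GeV, with $\lambda_e=\lambda_\mu=0.71$.

Table 2 evaluates the closed formulas above. The maximum of $|f|^2$ is $7.7$, near $345$ GeV. The function $r$ rises up to $400$ GeV. Beyond that point $\rho\ge0.92$, and (13) applies. Hence
$$
r(s)\le0.85,\qquad z|f|\le2.23\qquad\text{for all }s. \tag{17}
$$

| $\sqrt s$ [GeV] | $w$ | $f$ | $\lvert f\rvert^2$ | $r$ | $100\,\delta$ | $\Delta_{e,\mu}$ [%] | $\Delta_\tau$ [%] |
|---|---|---|---|---|---|---|---|
| 200 | $1.10$ | $1.33$ | 1.78 | 0.02 | $0.60$ | $-0.12$ | $1.2$ |
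| 260 | $1.41$ | $2.18$ | 4.76 | 0.12 | $2.61$ | $-0.85$ | $3.9$ |
| 300 | $1.26+0.33i$ | $2.28+1.09i$ | 6.36 | 0.28 | $1.84+2.57i$ | $-0.03$ | $5.4$ |
| 350 | $1.13+0.42i$ | $1.66+2.22i$ | 7.69 | 0.64 | $0.08+3.78i$ | $0.82$ | $4.5$ |
| 400 | $1.04+0.45i$ | $0.34+2.41i$ | 5.92 | 0.83 | $-1.77+3.25i$ | $0.81$ | $-0.6$ |
| 450 | $0.97+0.46i$ | $-0.39+1.79i$ | 3.36 | 0.76 | $-2.34+2.12i$ | $0.35$ | $-4.4$ |
| 500 | $0.92+0.47i$ | $-0.56+1.24i$ | 1.85 | 0.64 | $-2.28+1.41i$ | $0.05$ | $-5.6$ |
| 600 | $0.84+0.48i$ | $-0.48+0.67i$ | 0.69 | 0.49 | $-1.98+0.85i$ | $-0.14$ | $-5.7$ |
| 700 | $0.77+0.48i$ | $-0.37+0.43i$ | 0.32 | 0.42 | $-1.80+0.67i$ | $-0.16$ | $-5.4$ |
| 1000 | $0.64+0.49i$ | $-0.18+0.19i$ | 0.069 | 0.38 | $-1.64+0.54i$ | $-0.06$ | $-4.6$ |

**Table 2.** Benchmark line shapes. $\Delta_\ell$ is the relative change of $\hat\sigma(u\bar u\to\ell^+\ell^-)$, given in Eq. (18).

The omitted loops are of relative order $g_V^2/16\pi^2\simeq0.08$ times group factors. We estimate their effect on the new-physics amplitudes at about $30\%$. All inequalities below refer to the resummed amplitudes.

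## 4 Constraints

### 4.1 LHC constraints

Some comparisons need the parton luminosity ratio $\xi=\mathcal L_{cb}/\mathcal L_{ud}$, summed over charges. As round upper estimates we use $\xi\lesssim0.1$ near the resonance and $\xi\lesssim0.05$ above $650$ GeV, with $\mathcal L_{cc}+\mathcal L_{bb}\simeq\mathcal L_{cb}$ (cf. Ref. [13]).

**Mono-tau production.** Ref. [14] gives the yields $N_1$ of a vector contact operator in the $35.9\ \text{fb}^{-1}$ CMS search [15]. They include a small interference with the SM, which we neglect. Equation (5) then gives Table 3.

| $m_T$ [TeV] | $<0.5$ | $0.5$–$1$ | $>1$ |
|---|---|---|---|
| CMS background | $1243\pm160$ | $485\pm77$ | $23.4\pm7.2$ |
| $N_1$ [14] | 143 | 272 | 83.3 |
| Contact operator, $C=0.37$ | 20 | 37 | 11.4 |
| Benchmark, upper bound | 151 | 69 | 0.8 |

**Table 3.** Mono-tau event yields.

The bounds assign every event the largest weight available in its bin, and they are still below the background uncertainties. In the last bin, which drives the exclusion of heavy mediators, the signal is at least 14 times smaller than for the contact operator.

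The yields $N_1$ refer to left-handed taus, and right-handed taus have harder visible decay products. For an integrated spectrum falling as $p_T^{-4}$, the yield scales with the fourth moment of the visible energy fraction. For right- (left-) handed taus this moment is $0.33\ (0.07)$ in the $\pi$ mode, $0.31\ (0.18)$ in the $\rho$ mode, and about $0.37$ for either helicity in heavier modes. Weights of $0.18$, $0.41$ and $0.41$ give an estimated enhancement of $1.4$. The bounds then remain below $1.4$ standard deviations in each bin.

For the full Run 2 ATLAS search [16] we use (17). In any inclusive bin, the ratio of signal to $W\to\tau\nu$ background is at most $0.85\times1.4\,\xi$. This is $12\%$ near the resonance and below $6\%$ in the tail. ATLAS quotes this background as $9700\pm1400$ events in the signal region and $51\pm12$ above $1$ TeV, uncertainties of $14\%$ and $24\%$.

ATLAS has also searched for leptoquarks in $\tau\nu$ events with a $b$-jet [17]. Its non-resonant regions require $m_T>600$ GeV and $E_T^{\rm miss}>400$ GeV. The equivalent contact coefficient $C|f|$ is $0.31$ at the edge of these regions. It falls to $0.21$ at $\sqrt s=700$ GeV and $0.10$ at $1$ TeV, where it equals the projected inclusive HL-LHC sensitivity [7].

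The other regions of that search require a jet–tau mass above $800$ GeV, which selects a tail of our signal. There (17) bounds $gc\to b\tau N_R$ by the SM process $gc\to s\tau\nu$, a small part of the untagged $W$ background. We have not converted these statements into a confidence level.

**Di-tau and dilepton production.** For light quarks $T=0$, and the last term of (14) vanishes. Summing over chiralities, and linearizing the left-handed lepton terms in $\delta$, we find for $u\bar u$ annihilation
$$
\Delta_\ell=0.332\,\big(|K_\ell|^2-1\big)-0.264\,\text{Re}\,\delta,\qquad K_\ell=\frac{1+\tfrac12s_\ell^2(f-1)}{1+\delta}. \tag{18}
$$
For $d\bar d$ the two coefficients are $0.191$ and $+0.095$. For both initial states,
$$
|\Delta_\tau|<6\%,\qquad|\Delta_{e,\mu}|<1\%. \tag{19}
$$

The first number is no larger than the normalization uncertainty of a di-tau sample, given that Ref. [17] quotes $5$–$11\%$ for identifying a single hadronic tau. The second is below the percent-level uncertainties of the measured Drell–Yan spectra at these masses [18].

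The small electron and muon mixings are important here. Without them, $\Delta_{e,\mu}$ would run from $-2.4\%$ to $+2.2\%$. With $s_\ell=0.2$ the numerator and denominator of $K_\ell$ nearly cancel, as in the delocalization mechanism of Higgsless models [19].

For heavy mediators, the di-tau exclusion comes from $b\bar b$ and $c\bar c$ fusion through the last term of (14). Here that term obeys
$$
g_V^2\,z|f|\,|T_{b,c}T_\tau|\le12.25\times2.23\times0.0225\times0.08<0.05. \tag{20}
$$
The SM amplitudes with the same chiralities have magnitudes $0.043$ for $b$ and $0.085$ for $c$. Heavy-flavor fusion thus stays at its SM order of magnitude, a small fraction of the total rate. For electrons and muons the term is four times smaller still.

**Missing energy.** For $q\bar q\to N_R\bar N_R$, Eq. (14) gives chirality sums $\sum|s\mathcal A|^2$ that peak near $400$ GeV. The peak values are about $0.005$, $0.002$, $0.02$ and $0.03$ for $q=u,d,c,b$.

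SM production of three neutrino flavors through an off-shell $Z$ gives $0.033$ for up-type and $0.043$ for down-type quarks. Flavor by flavor, the monojet signal is therefore smaller than the far off-shell tail of the $Z\to\nu\bar\nu$ background.

**Multijet final states.** The vectors decay mainly to $X\bar X$. At the peak,
$$
\frac{\Gamma(W'\to\tau N_R)}{\Gamma(W'\to X\bar X)}=\frac{c_N^2}{2n\rho}\simeq0.02.
$$
This suppresses the $\tau\tau+E_T^{\rm miss}$ signal of $W'$ pair production, a concern raised in Ref. [7], by a factor $4\times10^{-4}$.

The $X$ fermions have the signature of higgsinos decaying to three jets. CMS excludes such higgsinos only for masses of $70$–$75$ GeV and $95$–$112$ GeV [20], so it suffices to compare with a $130$ GeV higgsino. Both have vector couplings, so their production kinematics agree at fixed $s$.

The search selects two boosted jets. For $p_T\gtrsim300$ GeV and no hard recoil, this means $\sqrt s\gtrsim650$ GeV. From there up to $2$ TeV we have $z|f|\le1.63$, and the sums over chiralities and final states are:

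| $\sum\lvert s\mathcal A\rvert^2$ | $u\bar u$ | $d\bar d$ | $u\bar d$ | $c\bar b$ | $c\bar c$, $b\bar b$ |
|---|---|---|---|---|---|
| Higgsino | 0.027 | 0.024 | 0.045 | $\simeq0$ | 0.027, 0.024 |
| $X$, upper bound | 0.018 | 0.006 | 0 | 0.61 | 0.30 |

For example, the $c\bar b$ entry is $n(g_V^2z|f|c_q/2)^2$. The heavy-flavor channels add up to at most about $0.9\,\xi\,\mathcal L_{ud}$. For $\xi\lesssim0.05$ this does not exceed the higgsino $u\bar d$ channel alone. The total rate is therefore below that of a higgsino that is not excluded.

The heavy leptons decay mostly through the new vectors into jets. Their cascades are not included in Table 3. The $2$ TeV quarks also end in jets, with a combined QCD cross section of about $0.3$ fb. This is an order of magnitude below the limit on pairs of three-jet resonances near that mass, and comparable to the limit for the most favorable ten-jet topologies [21]. Their mass can be raised, with $\lambda_{b,c}\propto M_{U,D}$, without changing any amplitude above.

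### 4.2 Electroweak constraints

The SM Higgs does not couple to $\Omega$, so the reduction leading to (14) also holds after electroweak breaking. At $s=m_Z^2$,
$$
f_Z-1=0.050,\qquad\delta_Z=8.7\times10^{-4},\qquad\delta'_Z\equiv s\,d\delta/ds=9.4\times10^{-4}.
$$

The $Z$ mass and the mixing angle are those of the SM with $g_Y^2\to g_Y^2/(1+\delta_Z)$, while $\alpha$ and $G_F$ are unchanged. At fixed $\alpha$, $G_F$ and $m_Z$, the product $s_W^2c_W^2$ therefore changes by the relative amount $-c_W^2\delta_Z$. This gives
$$
\Delta s_W^2=-\frac{s_W^2c_W^4}{c_W^2-s_W^2}\,\delta_Z=-2.2\times10^{-4},\qquad\frac{\Delta m_W}{m_W}=-\frac{\Delta s_W^2}{2c_W^2}. \tag{21}
$$
The residue of the $Z$ pole is multiplied by $1-s_W^2\delta'_Z$. The couplings $T_L^3-Qs_W^2$ receive the additional shift
$$
\Delta g_\psi=-s_W^2T_\psi(f_Z-1), \tag{22}
$$
which is $9.3\times10^{-4}$ for $\tau_R$ and $2.3\times10^{-4}$ for $e_R$ and $\mu_R$. Table 4 lists the resulting changes in the observables.

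| Observable | Shift | Experimental error [22] |
|---|---|---|
| $m_W$ | $+12$ MeV | 13 MeV |
| $\sin^2\theta^e_{\rm eff}$ | $-1.0\times10^{-4}$ | $1.6\times10^{-4}$ |
| $\Gamma_Z$ | $+0.7$ MeV | 2.3 MeV |
| $R_e$, $R_\mu$ | $-0.011$ | 0.050, 0.034 |
| $R_\tau$ | $-0.064$ | 0.045 |
| $A_\tau$ | $-0.0022$ | 0.0043 |
| $R_b$ | $<10^{-4}$ | $6.6\times10^{-4}$ |

**Table 4.** Electroweak observables at the benchmark.

Only $R_\tau$ moves by more than its error. It goes from about $20.78$ to $20.72$, one standard deviation below the measured $20.764\pm0.045$. At LEP2 energies the $\tau^+\tau^-$ cross section rises by about $2\%$, comparable to the experimental error [23].

### 4.3 Flavor constraints

With the alignment in (7) there are no tree-level flavor-changing neutral currents. A misalignment angle $\theta$ in the down sector generates a $\Delta F=2$ coefficient $(s_b^2\theta)^2/2v_V^2$, and likewise in the up sector.

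At maximal mixing, (4) would require $v_V=2$ TeV. Relative to that case our coefficient is smaller by $(0.045\times2000/240)^2=0.14$, so the tree-level alignment condition of Ref. [3] is somewhat relaxed. The $B_c\to\tau\bar\nu$ rate increases by the harmless factor $1+C^2$.

## 5 Neutrino phenomenology

A long-lived $N_R$ would stay in equilibrium until late times through the light $Z'$, and could also cool supernovae. We avoid both effects by letting it decay promptly to active neutrinos.

Add a gauge-singlet fermion $n_L$ with $L_\tau=1$ and a complex singlet $\sigma$ with $L_\tau=-2$, a leptonic scalar of the type studied in Ref. [24]:
$$
-\mathcal L=\mu\,\bar n_L\nu'_R+y_\nu\,\bar\ell^3_L\tilde H\nu'_R+\tfrac12y_\sigma\,\sigma\,n_Ln_L+\text{h.c.} \tag{23}
$$
The sterile state acquires a Dirac mass $m_N\simeq\mu\sqrt{1-s_N^2}$. The active neutrino stays massless, with an $n_L$ admixture $U_\tau\simeq y_\nu\langle H^0\rangle/\mu$. The observed neutrino masses can arise from a high-scale seesaw. The decay widths are
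$$
\Gamma_{N\to\bar\nu\sigma^*}=\frac{y_\sigma^2U_\tau^2m_N}{32\pi}\Big(1-\frac{m_\sigma^2}{m_N^2}\Big)^2,\qquad\Gamma_{\sigma\to\bar\nu\bar\nu}=\frac{y_\sigma^2U_\tau^4m_\sigma}{32\pi}. \tag{24}
$$

For $m_N=100$ MeV, $m_\sigma=30$ MeV, $U_\tau^2=10^{-4}$ and $y_\sigma=1$, both proper decay lengths are below $0.1$ mm. The decays are invisible at colliders, and neither state can escape a supernova core. In the early Universe both follow their equilibrium abundances and disappear before neutrino decoupling. Their masses exceed the $\mathcal O(10)$ MeV bound on such thermal species [25]. The entropy dilution discussed in Ref. [3] is therefore not needed. The mass $m_N$ reduces the new contribution in (3) by about one percent of its value.

## 6 Conclusions

We have given a renormalizable realization of the light $W'$ window that Refs. [6, 7] left open. At fixed $R(D^{(*)})$, the bound (13) on mono-tau production falls as the fourth power of the symmetry breaking scale. For $v_V=240$ GeV, a $13.7\%$ enhancement is compatible with a partonic signal below the SM one at every energy. The $Z'$ changes light-quark di-tau rates by less than $6\%$, so its presence does not by itself exclude the mechanism.

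The result has three limitations:

- The couplings are large, and loops other than those of $X$ have only been estimated.
- The LHC comparisons use published yields and uncertainties, with estimates of luminosity ratios and tau polarization. They are not correlated likelihood fits.
- The $b$-tagged search [17] and the heavy-fermion cascades have not been recast. These are the most important remaining checks.

The model predicts three-jet resonances near $130$ GeV and a per-mille violation of tau universality at the $Z$ pole. It also predicts a di-tau distortion that changes sign near $400$ GeV, which improved measurements of that spectrum [26] could detect. The most direct test is $\tau\nu+b$ production at $m_T<500$ GeV. For the selection proposed in Ref. [14], Eq. (5) allows up to about $100$ signal events over $448\pm49$ background events in $36\ \text{fb}^{-1}$.

## Appendix A: Decays of the $X$ fermions

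For each doublet $X$, add vector-like singlets $S^0$ and $S^-$ with $Y'=0,-1$ and baryon number $-1$. Add also one color-triplet scalar $\phi$ with $Y'=-1/3$ and baryon number $-2/3$. Their interactions are
$$
\begin{aligned}
-\mathcal L={}&M_S\bar S_LS_R+y\big(\bar S^0_L\tilde H_V^\dagger+\bar S^-_LH_V^\dagger\big)X_R\\
&+\eta_1\,\epsilon_{abc}\,\phi^ac'^b_Rs'^c_R+\eta_2\,\phi^\dagger\big(s'_RS^0_R+c'_RS^-_R\big)+\text{h.c.}
\end{aligned} \tag{25}
$$
The fields $S_R$ contain $X_R$ with amplitude $\theta_X\simeq yv_V/\sqrt2M_S$. Exchange of $\phi$ then induces $X^0\to\bar c\bar s\bar s$ and $X^-\to\bar c\bar c\bar s$. Up to an order-one factor from identical quarks,
$$
\Gamma_X\simeq\frac{m_X^5}{1024\pi^3}\left(\frac{\eta_1\eta_2\theta_X}{m_\phi^2}\right)^2. \tag{26}
$$
For $M_S=1$ TeV, $\theta_X=0.1$, $m_\phi=5$ TeV and $\eta_{1,2}=1$, this gives $c\tau\sim10\ \mu$m. The gauge couplings of $X$ change by only $\theta_X^2=1\%$. Baryon number is conserved and $m_X>m_p$, so these interactions cause neither proton decay nor neutron oscillations.

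## Appendix B: Size of the couplings

All gauge and Yukawa couplings of the benchmark are below $\sqrt{4\pi}$. The width-to-mass ratio, $\text{Im}\,w/\text{Re}\,w\simeq0.4$ at the peak, is within the range treated as calculable in Ref. [7].

The model has 18 Weyl doublets and one scalar doublet of $SU(2)_V$. Since $22/3-18/3-1/6=7/6>0$, the coupling $g_V$ is asymptotically free at one loop.

The Yukawa couplings grow with energy. Define
$$
\Sigma=3\lambda_b^2+3\lambda_c^2+\lambda_N^2+\sum_i\lambda_i^2\simeq47
$$
at $2$ TeV. We drop the small coupling $y$ and the gauge terms, which slow the growth. Then
$$
16\pi^2\,\frac{d\Sigma}{d\ln\mu}\simeq2\Sigma^2+3(\lambda_N^2-\lambda_\tau^2)^2\simeq2.07\,\Sigma^2.
$$
The Landau pole therefore lies at or above about $10$ TeV, some 25 times the $W'$ mass. The Yukawa sector needs further dynamics at that scale, which is beyond the energies probed in Section 4.

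## References

[1] M. Prim and D. J. Robinson, arXiv:2611.15869.

[2] R. Serao, A. Capolupo and G. Pisacane, arXiv:2612.02076.

[3] A. Greljo, D. J. Robinson, B. Shakya and J. Zupan, JHEP 09 (2018) 169, arXiv:1804.04642.

[4] P. Asadi, M. R. Buckley and D. Shih, JHEP 09 (2018) 010, arXiv:1804.04135.

[5] X.-G. He and G. Valencia, arXiv:1711.09525; M. Carena, E. Megías, M. Quirós and C. Wagner, arXiv:1809.01107; K. S. Babu, B. Dutta and R. N. Mohapatra, arXiv:1811.04496.

[6] D. J. Robinson, B. Shakya and J. Zupan, JHEP 02 (2019) 119, arXiv:1807.04753.

[7] A. Greljo, J. Martin Camalich and J. D. Ruiz-Álvarez, arXiv:1811.07920.

[8] A. Hayreter, X.-G. He and G. Valencia, arXiv:1912.06344.

[9] S. Iguro, T. Kitahara and R. Watanabe, Phys. Rev. D 110 (2024) 075005, arXiv:2405.06062.

[10] M. Abdullah, J. Calle, B. Dutta, A. Flórez and D. Restrepo, arXiv:1805.01869.

[11] S. Iguro, arXiv:2201.06565.

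[12] G. J. Gounaris and J. J. Sakurai, Phys. Rev. Lett. 21 (1968) 244.

[13] L. Allwicher, D. A. Faroughy, F. Jaffredo, O. Sumensari and F. Wilsch, arXiv:2207.10714.

[14] D. Marzocca, U. Min and M. Son, arXiv:2008.07541, Tables 1–3.

[15] CMS Collaboration, arXiv:1807.11421.

[16] ATLAS Collaboration, Phys. Rev. D 109 (2024) 112008, arXiv:2402.16576, Table 3.

[17] ATLAS Collaboration, arXiv:2606.02067.

[18] ATLAS Collaboration, arXiv:1606.01736; CMS Collaboration, arXiv:1812.10529.

[19] G. Cacciapaglia, C. Csáki, C. Grojean and J. Terning, hep-ph/0409126; R. S. Chivukula et al., hep-ph/0504114.

[20] CMS Collaboration, arXiv:2404.02992.

[21] ATLAS Collaboration, arXiv:2401.16333.

[22] Particle Data Group, Phys. Rev. D 110 (2024) 030001; LEP and SLD Collaborations, hep-ex/0509008.

[23] LEP Collaborations, arXiv:1302.3415.

[24] J. M. Berryman, A. de Gouvêa, K. J. Kelly and Y. Zhang, arXiv:1802.00009.

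[25] N. Sabti, J. Alvey, M. Escudero, M. Fairbairn and D. Blas, arXiv:1910.01649.

[26] ATLAS Collaboration, arXiv:2503.19836.
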